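\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thma}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\U}{\operatorname{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Gibbs ensembles and KMS states\\ of the infinite unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

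\begin{document}
\maketitle

\begin{abstract}
A real sequence $a$ defines a generalized temperature, in the sense of Souriau, for the group $\U(\infty)$, and also a flow on this group. We determine all KMS states of every such flow. If $\sum_i e^{-|a_i|}$ diverges, the extreme KMS states are deformations of the Voiculescu characters. If the series converges, they correspond bijectively to monotone integer sequences and are limits of Gibbs states of highest weight representations.

The same proof classifies the classical Gibbs ensembles on the dual of the Lie algebra when $\sum_i(1+|a_i|)^{-2}=\infty$ or $\sum_i(1+|a_i|)^{-1}<\infty$. Both thresholds are sharp. The second one is exactly the condition under which bounded non-scalar operators carry a Gibbs ensemble. The main tool is an exact formula for the Fisher--Rao metric of a coadjoint orbit of $\U(N)$.

\medskip
\noindent{\bf Keywords:} Lie group thermodynamics, Gibbs measure, KMS state, coadjoint orbit, infinite unitary group, Gelfand--Tsetlin pattern.\\
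MSC: Primary 22E66; Secondary 37J37, 46L55, 60B20, 82B26
\end{abstract}

\tableofcontents

\section{Introduction}

Let $I$ be a countably infinite set, and let $G\cong\U(\infty)$ be the union of the unitary groups $\U(J)$ of the spaces $\C^J$, where $J\subseteq I$ is finite. The dual of its Lie algebra is the space $\Herm(I)$ of all hermitian matrices $H=(H_{ij})_{i,j\in I}$, without any growth condition. The coadjoint action is conjugation. We fix $a\in\R^I$ and regard it as a diagonal matrix.

In Souriau's Lie group thermodynamics \cite{So97}, the Gibbs measure of generalized temperature $-a$ on a coadjoint orbit is proportional to $e^{\tr(aH)}$ times the Liouville measure. For $G$, neither factor need exist, but the transformation law of their product makes sense. We call a Borel probability measure $\mu$ on $\Herm(I)$ a {\it Gibbs ensemble} for $a$ if
\begin{equation}\label{eq:gibbs}
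 g_*\mu=e^{\tr((gag^{-1}-a)H)}\,\mu\qquad\text{for all }g\in G.
\end{equation}
Here $gag^{-1}-a$ has only finitely many non-zero entries.

The quantum counterpart is a {\it KMS state} of the flow $\alpha_t(g)=e^{-ita}ge^{ita}$. This is a positive definite function $\varphi$ on $G$, continuous on each $\U(J)$, with $\varphi(1)=1$ and the following property. For $g,h\in G$, the function $t\mapsto\varphi(g\alpha_t(h))$ has a bounded continuous extension to the strip $0\le\operatorname{Im}t\le1$ which is holomorphic in the interior and takes the value $\varphi(\alpha_t(h)g)$ at $t+i$, $t\in\R$. Every flow preserving a chain $\U(1)\subset\U(2)\subset\cdots$ of standard subgroups with union $G$ is of this form.

We treat the {\it classical case} and the {\it quantum case} together and use the term {\it Gibbs state} for both notions. Every Gibbs state is a unique mixture of extreme ones, so the problem is to find these. Adding a constant to $a$ changes nothing, and we assume that $a_o=0$ for some $o\in I$.

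For finite-dimensional Lie groups, Neeb \cite{Ne26} classified the coadjoint orbits carrying Gibbs ensembles, and Simon \cite{Si23} classified the factorial KMS states of type~I. The same cones of temperatures occur in both results. The last section of \cite{Ne26} asks how the two theories are related and what happens in infinite dimensions, in particular for direct limits of compact groups. We address both questions for $\U(\infty)$. Here a phase transition appears, and it occurs at different places in the two theories.

The two cases are distinguished by the following data:
\[
\begin{array}{l|ccc}
 &\K&\sigma(t)&b(t)\\ \hline
\text{classical}&\R&t&1/t\\
\text{quantum}&\Z&2\sinh(t/2)&1/(e^t-1)
\end{array}
\]
Thus $b$ is the Rayleigh--Jeans function, resp., the Planck function, and $-b'=\sigma^{-2}$. We put
\[
 S_1(a):=\sum_{i\in I}b(1+|a_i|)\qquad\text{and}\qquad S_2(a):=\sum_{i\in I}\sigma(1+|a_i|)^{-2}.
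\]
Finiteness of $S_1(a)$ implies finiteness of $S_2(a)$. In the quantum case each of the two is equivalent to $\sum_ie^{-|a_i|}<\infty$.

There are two constructions of Gibbs states. For the first, let $\cF$ denote, in the classical case, the set of {\it Schoenberg functions}
\[
 F(y)=e^{\gamma_1y+\gamma_2y^2/2}\prod_{n}\frac{e^{-\alpha_ny}}{1-\alpha_ny},
 \qquad \gamma_1,\alpha_n\in\R,\quad\gamma_2\ge0,\quad\sum_n\alpha_n^2<\infty.
\]
In the quantum case, let $\cF$ be the set of {\it Edrei--Voiculescu functions} $F(y)=f(e^y)$, where
\[
 f(z)=e^{\gamma^+(z-1)+\gamma^-(z^{-1}-1)}\prod_n
 \frac{1+\beta_n^+(z-1)}{1-\alpha_n^+(z-1)}\cdot\frac{1+\beta_n^-(z^{-1}-1)}{1-\alpha_n^-(z^{-1}-1)}.
\]
Here all parameters are non-negative, the four sequences are summable, and $\sup\beta^++\sup\beta^-\le1$. Each $F\in\cF$ is the Laplace transform of a probability measure $w_F$ on $\K$. It is the law of a sum of independent Gaussian and exponential variables, resp., of Poisson, Bernoulli and geometric variables, with signs and shifts. We put $F(y)=\infty$ for those real $y$ where this transform diverges, that is, where one of the denominators is $\le0$.

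If $F(a_i)<\infty$ for all $i$, then there is a Gibbs state $\omega_F$, called a {\it product state}, which is given on the block $J$ by
\begin{equation}\label{eq:prod}
 \int e^{i\tr(BH)}\,d\omega_F(H)=\frac{\det F(a_J+iB)}{\det F(a_J)},
 \qquad\text{resp.,}\qquad
 \omega_F(g)=\frac{\det f(ge^{a_J})}{\det f(e^{a_J})}.
\end{equation}

The second construction starts from a finite set $J$ and a non-increasing tuple $\lambda\in\K^{|J|}$. The {\it orbital state} $\omega_\lambda$ of $\U(J)$ is Souriau's Gibbs measure on the coadjoint orbit with spectrum $\lambda$, resp., the Gibbs state of the irreducible representation with highest weight $\lambda$. One then lets $J$ grow.

\begin{thma}[Classification Theorem]\label{thm:class}
The following holds in the classical and in the quantum case.
\begin{itemize}
\item[\rm(a)] If $S_2(a)=\infty$, then $F\mapsto\omega_F$ is a bijection from
\[ \{F\in\cF: F(a_i)<\infty\text{ for all }i\in I\}\]
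onto the set of extreme Gibbs states.
\item[\rm(b)] If $S_1(a)<\infty$, identify $I$ with $\N$, $-\N$ or $\Z$ in such a way that $a$ is non-increasing. Then, for every non-increasing $\nu\in\K^I$, the limit
\[ \om_\nu:=\lim_{J\uparrow I}\omega_{\nu|_J}\]
over finite intervals $J$ exists, and $\nu\mapsto\omega_\nu$ is a bijection onto the set of extreme Gibbs states.
\end{itemize}
In the quantum case, every sequence $a$ falls under {\rm(a)} or {\rm(b)}. Hence this is a complete list of the extreme KMS states.
\end{thma}

In (b), the sequence $\nu$ is subject to no growth condition. It is the almost sure limit of the spectra of the finite corners of $H$, resp., of the highest weights occurring in the restrictions to the groups $\U(J)$. So $\omega_\nu$ plays the role of the Gibbs state of the orbit, or of the representation, labeled by $\nu$.

To every Gibbs state we associate a random vector $k=(k_i)_{i\in I}\in\K^I$. It is the diagonal of $H$, resp., the weight whose characteristic function is the restriction of the state to the diagonal torus. For a product state the $k_i$ are independent. The next theorem shows that the opposite behavior prevails as soon as $S_2(a)$ is finite. In particular, the hypothesis of Theorem~\ref{thm:class}(a) is sharp.

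\begin{thma}[Rigidity Theorem]\label{thm:rigid}
Suppose that $S_2(a)<\infty$. Then a Gibbs state is extreme if and only if it is a limit of orbital states. Every extreme Gibbs state satisfies
\[ \sum_{j\in I}\Cov(k_i,k_j)=0\qquad\text{for all }i\in I.\]
A product state is extreme only if it is the point mass at a scalar matrix, resp., a power of the determinant.
\end{thma}

The second threshold determines the geometric temperature of the bounded operators. The following statement is an infinite-dimensional counterpart of the Domain Theorem in \cite{Ne26}.

\begin{thma}[Domain Theorem]\label{thm:dom}
There is a classical Gibbs ensemble for $a$ giving positive measure to the set of bounded non-scalar operators on $\ell^2(I)$ if and only if $\sum_i(1+|a_i|)^{-1}<\infty$.
\end{thma}

So the quantum description by highest weights holds precisely when $e^{-|a|}$ is of trace class, whereas the classical description by spectra requires the resolvent of $a$ to be of trace class. For $a_i=-\beta\log i$, $i\ge1$, $\beta>0$, the quantum system changes from (a) to (b) when $\beta$ exceeds~$1$, and the classical system always stays in~(a). For $a_i=1-i^s$, $s>0$, the quantum system is always in (b), and the classical one is in (a) for $s\le1/2$ and in (b) for $s>1$.

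In the classical window $S_2(a)<\infty=S_1(a)$, Theorem~\ref{thm:rigid} characterizes the extreme ensembles, but we do not obtain an explicit list of parameters. This is the only case left open; see Section~\ref{sec:persp}.

Our strategy is as follows. An extreme Gibbs state is a limit of orbital states, so we need estimates for these which depend neither on the orbit nor on the dimension.
\begin{itemize}
\item The covariances $\Cov(k_i,k_j)$ of an orbital state are the coefficients of the Fisher--Rao metric. For $i\ne j$ they are given by an exact formula (Theorem~\ref{thm:cov}):
\[ \Cov(k_i,k_j)=-\frac{1-e^{-L_{ij}}}{\sigma(a_i-a_j)^2}\qquad\text{with}\quad L_{ij}\ge0.\]
\item The trace is constant on an orbit, so these covariances add up to $-\Var(k_i)$, which stays bounded along a convergent sequence. If $S_2(a)=\infty$, a monotonicity property of $L_{ij}$ then forces all of them to tend to zero.
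\item If $S_2(a)<\infty$, the same formula shows that distant coordinates cause only small fluctuations. This proves extremality of all limits.
\item Integrating the formula shows that the removal of the coordinate $j$ changes the mean of $k_i$ by at most $b(|a_i-a_j|)$. These errors are summable if $S_1(a)<\infty$.
\end{itemize}

The paper is organized as follows. Section~\ref{sec:states} sets up a common language for the two cases. Section~\ref{sec:corr} contains the finite-dimensional estimates. Part (a) of the Classification Theorem is proved in Section~\ref{sec:high}. The Rigidity Theorem and part (b) are proved in Section~\ref{sec:low}, and the Domain Theorem in Section~\ref{sec:dom}. Section~\ref{sec:persp} lists some open problems.

\medskip
\noindent{\bf Earlier work.}
For $a=0$, Gibbs states are invariant measures, resp., characters. They were classified by Pickrell \cite{Pi91} and Olshanski--Vershik \cite{OV96}, using Schoenberg's theorem \cite{Sch51}, resp., by Voiculescu \cite{Vo76}, Vershik--Kerov \cite{VK82} and Boyer \cite{Bo83}, using Edrei's theorem \cite{Ed53}. We use these results as an input. Approximation by orbital states is Vershik's ergodic method (cf.\ \cite{OV96,OO98}).

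The study of KMS states of $\U(\infty)$ goes back to Str\u atil\u a and Voiculescu \cite{SV78}, who obtained factor representations of type~III from the functions $\det(1-A+Ag)$. Boyer \cite{Bo88} treated the bosonic analogs. These are product states, and the idea of deforming characters as in \eqref{eq:prod} comes from this work. If $a$ has a finite accumulation point, the product form of the extreme states is also within reach of the asymptotic commutativity argument known for characters, and we claim no novelty for that case.

The quantum problem is equivalent to finding the boundary of the Gelfand--Tsetlin graph with Schur weights $e^{a_i}$. For an arithmetic progression $a$, this was done by Gorin \cite{Go12}, and for a two-sided progression by Cuenca and Gorin \cite{CG20}; see \cite{Sa19} for the interpretation by KMS states. Their proofs rely on formulas for geometric specializations of Schur functions. Theorem~\ref{thm:class}(b) contains their description of the extreme points. The classical ensembles appear as perturbed Gibbs measures on interlacing arrays in the work of Petrov and Tikhonov \cite{PT20}. To our knowledge, the classification for general $a$, the two thresholds, and Theorems~\ref{thm:rigid} and~\ref{thm:dom} are new.

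\section{Gibbs states and their Laplace transforms}\label{sec:states}

In this section we encode Gibbs states of both kinds by the law of the vector~$k$.

\subsection{Finite blocks}

Let $J$ be a set with $N$ elements and
$\Lambda_J:=\{\lambda\in\K^N:\lambda_1\ge\cdots\ge\lambda_N\}$. We write $|\lambda|:=\sum_j\lambda_j$. If $J$ is an interval of $\Z$, we index the entries of $\lambda$ by $J$. We call $\lambda$ {\it regular} if its entries are distinct or if we are in the quantum case.

In the classical case, let $\mu_\lambda$ be the invariant probability measure on the orbit with spectrum $\lambda$, and let $w_\lambda$ be the law of the diagonal under $\mu_\lambda$. In the quantum case, let $\pi_\lambda$ be the irreducible representation with highest weight $\lambda$, let $\chi_\lambda$ be its character, and let $w_\lambda$ be the probability measure proportional to its weight multiplicities. In both cases $w_\lambda$ is invariant under permutations, has compact support in $\{k\in\K^J:\sum_ik_i=|\lambda|\}$, and depends continuously on~$\lambda$.

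The partition function
\[ Z_\lambda(y):=\int e^{\la y,k\ra}\,dw_\lambda(k),\qquad y\in\C^J,\]
is symmetric. For regular $\lambda$, the formulas of Harish-Chandra and Weyl give
\begin{equation}\label{eq:weyl}
 Z_\lambda(y)=c_\lambda\,\frac{\det(e^{y_i\ell_j})_{i,j}}{\prod_{i<j}\sigma(y_i-y_j)},
\end{equation}
where $c_\lambda$ is a constant and $\ell_j=\lambda_j$, resp., $\ell_j=\lambda_j+\frac{N+1}2-j$. For real $y$ we put
\[
 P_{\lambda,y}:=\frac{e^{\la y,k\ra}w_\lambda}{Z_\lambda(y)},\qquad
 Q_i(\lambda,y):=\partial_i\log Z_\lambda(y),\qquad
 C_{ij}(\lambda,y):=\partial_i\partial_j\log Z_\lambda(y).
\]
So $Q$ is the mean of $P_{\lambda,y}$, Souriau's geometric heat, and $C$ is its covariance matrix. Since $\sum_ik_i$ is constant,
\begin{equation}\label{eq:sumrule}
 \sum_{i\in J}Q_i(\lambda,y)=|\lambda|\qquad\text{and}\qquad\sum_{j\in J}C_{ij}(\lambda,y)=0.
\end{equation}
If $y$ is indexed by a set containing $J$, these symbols refer to its restriction~$y_J$.

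For $J\subseteq I$, the orbital states are
\[ \omega_\lambda=\frac{e^{\tr(a_JH)}\mu_\lambda}{Z_\lambda(a)},\qquad\text{resp.,}\qquad
 \omega_\lambda(g)=\frac{\chi_\lambda(ge^{a_J})}{\chi_\lambda(e^{a_J})}.\]
Gibbs states of $\U(J)$ are defined as in the introduction. They are exactly the mixtures $\omega=\int\omega_\lambda\,dM(\lambda)$ with a probability measure $M$ on $\Lambda_J$. In the classical case, this holds because \eqref{eq:gibbs} means that $e^{-\tr(a_JH)}\omega$ is invariant. In the quantum case, write $\omega=\sum_\lambda\tr(\rho_\lambda\pi_\lambda(\cdot))$ with $\rho_\lambda\ge0$ by the Peter--Weyl Theorem. The KMS condition then says that each $\rho_\lambda$ is a multiple of $\pi_\lambda(e^{a_J})$.

The measure $M$ is unique and depends affinely on $\omega$. We call it the {\it spectral measure} of $\omega$. We say that Gibbs states of $\U(J)$ {\it converge} if their spectral measures converge weakly. The law of $k$ is $P^\omega=\int P_{\lambda,a}\,dM(\lambda)$, and we put
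\begin{equation}\label{eq:laplace}
 Z^\omega(y):=\int e^{\la y-a,k\ra}\,dP^\omega(k)=\int\frac{Z_\lambda(y)}{Z_\lambda(a)}\,dM(\lambda).
\end{equation}
Convergence of Gibbs states implies weak convergence of the laws of $k$.

\begin{lem}\label{lem:basic}
{\rm(a)} Let $\omega$ be a Gibbs state of $\U(J)$. Let $y_i$ be the eigenvalues of $a_J+iB$ for a hermitian matrix $B$, resp., let $e^{y_i}$ be the eigenvalues of $ge^{a_J}$ for some $g\in\U(J)$. Then the integrals in \eqref{eq:laplace} converge absolutely, and
\[ Z^\omega(y)=\int e^{i\tr(BH)}\,d\omega(H),\qquad\text{resp.,}\qquad Z^\omega(y)=\omega(g).\]
In particular, $P^\omega$ determines $\omega$.

{\rm(b)} Let $\omega_n$ be Gibbs states of $\U(J)$ such that $Z^{\omega_n}$ converges pointwise on $\R^J$ to a finite function $Z$. Then $\omega_n$ converges to a Gibbs state $\omega$ with $Z^\omega=Z$, and the derivatives of $Z^{\omega_n}$ converge to those of $Z$.
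\end{lem}

\begin{proof}
(a) The holomorphic functions $Y\mapsto\int e^{\tr(YH)}d\mu_\lambda(H)$ and $\chi_\lambda$ are invariant under conjugation by $\operatorname{GL}(\C^J)$, so they depend only on the eigenvalues of their argument. This proves the assertion for $\omega=\omega_\lambda$. By the inequalities of Ky Fan and Weyl \cite[Ch.~9]{MOA11}, $\operatorname{Re}y$ lies in the convex hull of the permutations of $a_J$. As $Z_\lambda$ is convex and symmetric on $\R^J$, we get $Z_\lambda(\operatorname{Re}y)\le Z_\lambda(a)$. Fubini's Theorem now gives the general case.

(b) The functions $Z^{\omega_n}$ are convex on $\R^J$ and satisfy $|Z^{\omega_n}(y)|\le Z^{\omega_n}(\operatorname{Re}y)$. So they are locally bounded on $\C^J$, and they converge locally uniformly by Vitali's Theorem.

In the classical case, (a) and L\'evy's Continuity Theorem show that the measures $\omega_n$ converge weakly, hence so do the laws of the spectrum. In the quantum case, (a) shows that the $\omega_n$ converge uniformly on $\U(J)$ to a continuous positive definite function with value $1$ at the identity. Convergence of the Fourier coefficients shows that the spectral measures converge pointwise to a probability measure. In both cases $Z^\omega=Z$ follows by uniform integrability.
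\end{proof}

\subsection{The direct limit}

Restriction to a smaller block preserves Gibbs states, where restriction means passing to a corner of $H$ in the classical case. A Gibbs state $\omega$ of $G$ is the same as a compatible family of Gibbs states of the groups $\U(J)$. We write $M_J$ for their spectral measures. The laws of $(k_i)_{i\in J}$ combine to a law $P^\omega$ on $\K^I$, which determines $\omega$. Formula \eqref{eq:laplace} defines $Z^\omega(y)\in(0,\infty]$ for every {\it finite modification} $y$ of $a$, that is, every $y\in\R^I$ with $y_i=a_i$ for all but finitely many~$i$.

Let $J_1\subset J_2\subset\cdots$ be finite sets exhausting $I$ and $\lambda^n\in\Lambda_{J_n}$. We write $\omega_{\lambda^n}\to\omega$ if the restrictions to $\U(K)$ converge for every finite $K\subseteq I$. In this case we call $\omega$ a {\it limit of orbital states}.

Restriction of orbital states defines Markov kernels from $\Lambda_{J_{n+1}}$ to $\Lambda_{J_n}$. Gibbs states of $G$ correspond to sequences $(M_{J_n})$ which are coherent for these kernels. Such a sequence is the family of marginals of a Markov chain, which we call the {\it spectral chain} of $\omega$. In the classical case it consists of the spectra of the corners $H_{J_n}$. The following is the standard theory of coherent sequences of measures on standard Borel spaces (\cite{Dy78}, \cite{Wi85}; see also \cite{OV96,OO98}). Part (b) is an application of the Reverse Martingale Theorem.

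\begin{thm}\label{thm:ergodic}
{\rm(a)} Every Gibbs state of $G$ is the barycenter of a unique probability measure on the set of extreme Gibbs states.

{\rm(b)} If $\omega$ is extreme, then, for any exhaustion $(J_n)$, almost every path $(\lambda^n)$ of its spectral chain satisfies $\omega_{\lambda^n}\to\omega$.
\end{thm}

\section{Correlation inequalities on coadjoint orbits}\label{sec:corr}

This section contains the estimates for orbital states on which everything else rests. We fix $J=\{1,\ldots,N\}$ with $N\ge2$, and $y\in\R^J$. By the symmetry of $Z_\lambda$, we may renumber the coordinates at will.

\subsection{Gelfand--Tsetlin patterns}

A {\it pattern} with top row $\tau^N=\lambda$ is an array $T=(\tau^1,\ldots,\tau^{N-1})$ with $\tau^n\in\K^n$ and
\[ \tau^{n+1}_j\ge\tau^n_j\ge\tau^{n+1}_{j+1}\qquad\text{for }1\le j\le n<N.\]
We put $k_n:=|\tau^n|-|\tau^{n-1}|$ with $|\tau^0|:=0$, so that $k_1=\tau^1$. On $\K^{N(N-1)/2}$ we define
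\[ p_\lambda(T):=\exp\Big(\sum_{n<N}(y_n-y_{n+1})|\tau^n|\Big)\]
if $T$ is a pattern with top row $\lambda$, and $p_\lambda(T):=0$ otherwise. On patterns, $p_\lambda$ is a constant multiple of $e^{\la y,k\ra}$.

For regular $\lambda$, we consider the random pattern with density proportional to $p_\lambda$, with respect to Lebesgue measure, resp., counting measure. In the classical case, it has the law of the spectra of the corners of a matrix with distribution proportional to $e^{\tr(yH)}\mu_\lambda$ \cite{Ba01}. This description extends the random pattern continuously to all $\lambda$. Using the branching rule in the quantum case, we have in both cases:
\begin{itemize}
\item The vector $k$ has law $P_{\lambda,y}$.
\item Given $\tau^n$, the vector $(k_1,\ldots,k_n)$ has law $P_{\tau^n,y}$.
\item For $y=a_J$, the law of $\tau^n$ is the spectral measure of the restriction of $\omega_\lambda$ to the first $n$ coordinates.
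\end{itemize}

We order arrays entrywise and use the Four Functions Theorem (\cite{AD78}, \cite[Thm.~2.1]{KR80}). It states that non-negative measurable functions on $\K^d$ with
\[ f_1(T)f_2(T')\le f_3(T\vee T')f_4(T\wedge T')\qquad\text{for all }T,T'\]
satisfy $\int f_1\int f_2\le\int f_3\int f_4$. The next lemma is a standard application. For related properties of Schur functions, see \cite{LPP07,KT21}.

\begin{lem}\label{lem:fkg}
\begin{itemize}
\item[\rm(a)] Any two continuous non-decreasing functions of the random pattern have non-negative covariance.
\item[\rm(b)] $Q_i(\lambda,y)$ is non-decreasing in $\lambda$.
\item[\rm(c)] The function $D(r):=P_{\lambda,y}(k_i\ge r)$ satisfies $D(r+s)D(r-s)\le D(r)^2$ for all $r,s\in\K$ with $s\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $i=1$. By continuity, we may also assume that the top rows are regular; for (c), pass to the limit at continuity points and use that $D$ is left continuous. The interlacing inequalities are stable under $\vee$ and $\wedge$, and the exponent in $p_\lambda$ is linear. Hence, for $\lambda\le\lambda'$,
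\[ p_\lambda(T)p_{\lambda'}(T')\le p_{\lambda'}(T\vee T')p_\lambda(T\wedge T').\]

For (a), add constants to make the two functions $f,h$ non-negative and take
$(f_1,f_2,f_3,f_4)=(fp_\lambda,hp_\lambda,fhp_\lambda,p_\lambda)$.
For (b), take $(fp_\lambda,p_{\lambda'},fp_{\lambda'},p_\lambda)$ with $f=\tau^1-\lambda_N$.
For (c), let $\lambda'$ be obtained by adding $s$ to all entries of $\lambda$. This shifts the random pattern by $s$. The assertion follows by taking
\[ \big(1_{\{\tau^1\ge r+s\}}p_\lambda,\ 1_{\{\tau^1\ge r\}}p_{\lambda'},\ 1_{\{\tau^1\ge r+s\}}p_{\lambda'},\ 1_{\{\tau^1\ge r\}}p_\lambda\big).\qedhere\]
\end{proof}

\begin{lem}\label{lem:moments}
Suppose that $\omega_{\lambda^n}\to\omega$, and let $K\subseteq I$ be finite. Then there is an $\eps>0$ such that, on the box
\[ V_K:=\{y\in\R^I: y_i=a_i\text{ for }i\notin K,\ |y_i-a_i|<\eps\text{ for }i\in K\},\]
the function $Z^\omega$ is finite and smooth, and, for $i,j\in K$,
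\[ \frac{Z_{\lambda^n}(y)}{Z_{\lambda^n}(a)}\to Z^\omega(y),\quad
 Q_i(\lambda^n,y)\to\partial_i\log Z^\omega(y),\quad
 C_{ij}(\lambda^n,y)\to\partial_i\partial_j\log Z^\omega(y).\]
\end{lem}

\begin{proof}
Let $i\in K$. By tightness, there is an $R\in\N$ with $P_{\lambda^n,a}(|k_i|\ge R)\le1/4$ for all $n$. In the notation of Lemma~\ref{lem:fkg}(c), we thus have $D(R)/D(-R)\le1/3$. Applying that lemma with $s=2R$, we get $D((2m+1)R)\le3^{-m}$ for all $m\ge0$ by induction. The same bound holds for $-k_i$, whose law is obtained by changing the signs of $\lambda^n$ and $a$.

By H\"older's inequality, the expectations of $\exp(2\eps\sum_{i\in K}|k_i|)$ are therefore bounded in $n$ for some $\eps>0$. The assertions follow from weak convergence and uniform integrability.
\end{proof}

\subsection{The Fisher--Rao metric}

For $i\ne j$, we write $Z(s,t)$ for the value of $Z_\lambda$ at the point obtained from $y$ by replacing $(y_i,y_j)$ with $(s,t)$, and we put
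\begin{equation}\label{eq:L}
 L_{ij}=L_{ij}(\lambda,y):=\log\frac{Z(y_i,y_j)^2}{Z(y_i,y_i)\,Z(y_j,y_j)}.
\end{equation}
The identity in the next theorem is a form of the classical Jacobi identity for minors, applied to \eqref{eq:weyl}.

\begin{thm}[Covariance Theorem]\label{thm:cov}
For $i\ne j$ we have $C_{ij}(\lambda,y)\le0$ and $L_{ij}\ge0$. If $y_i\ne y_j$, then
\begin{equation}\label{eq:cov}
 C_{ij}(\lambda,y)=-\frac{1-e^{-L_{ij}}}{\sigma(y_i-y_j)^2}\ \ge\ -\frac1{\sigma(y_i-y_j)^2}.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $(i,j)=(1,N)$. As $k_1=\tau^1$ and $k_N=|\lambda|-|\tau^{N-1}|$, Lemma~\ref{lem:fkg}(a) gives $C_{1N}\le0$.

For \eqref{eq:cov} we may assume by continuity that $\lambda$ is regular and that the coordinates of $y$ are distinct. Put $E(s,t):=\sigma(s-t)Z(s,t)$. The $N-2$ rows of the determinant in \eqref{eq:weyl} which do not involve $s$ or $t$ are linearly independent. The determinant is a constant multiple of the $2\times2$ determinant of the images of the other two rows, modulo the span of these $N-2$ rows. Hence
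\[ E(s,t)=f(s)h(t)-h(s)f(t)\]
for $s,t\notin\{y_2,\ldots,y_{N-1}\}$, with smooth functions $f$ and $h$. With $W:=f'h-fh'$, the product rule for $2\times2$ determinants gives
\[ E\,\partial_s\partial_tE-\partial_sE\,\partial_tE=W(s)W(t).\]
Since $\sigma(0)=0$ and $\sigma'(0)=1$, we have $W(s)=(\partial_1E)(s,s)=Z(s,s)$. Further, $\partial_s\partial_t\log|\sigma(s-t)|=\sigma(s-t)^{-2}$. Dividing by $E^2$, we obtain
\[ \partial_s\partial_t\log Z(s,t)+\frac1{\sigma(s-t)^2}=\frac{Z(s,s)Z(t,t)}{\sigma(s-t)^2Z(s,t)^2}.\]
This is \eqref{eq:cov}. Finally, $L_{ij}\ge0$ follows from \eqref{eq:cov} and $C_{ij}\le0$.
\end{proof}

We record three consequences. For the first one, let $u_i(t)$ be the value of $Q_i$ at the point obtained from $y$ by replacing $y_i$ with $t$.

\begin{lem}\label{lem:mono}
Each $u_i$ is non-decreasing. If $y_i\ge y_j$, then $u_i\ge u_j$ on $\R$ and
\[ L_{ij}=\int_{y_j}^{y_i}(u_i-u_j)\,dt.\]
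In particular, $y_p\ge y_i>y_j\ge y_q$ implies $L_{pq}\ge L_{ij}$.
\end{lem}

\begin{proof}
The derivative of $u_i$ is a variance. By symmetry, $u_i(t)=\partial_1\log Z(t,y_j)$ and $u_j(t)=\partial_1\log Z(t,y_i)$. The function $\partial_1\log Z(t,\cdot)$ is non-increasing by Theorem~\ref{thm:cov}, so that $u_i\ge u_j$. Integration gives the formula for $L_{ij}$. In passing from $(i,j)$ to $(p,q)$, the non-negative integrand and the interval both increase.
\end{proof}

\begin{lem}\label{lem:delete}
Let $K\subseteq J$ be intervals, $i\in K$ and $\lambda\in\Lambda_J$. Suppose that $y_m>y_i$ for all $m\in J$ to the left of $K$, and that $y_m<y_i$ for all $m\in J$ to the right of $K$. Then
\begin{equation}\label{eq:delete}
 |Q_i(\lambda,y)-Q_i(\lambda|_K,y)|\le\sum_{m\in J\setminus K}b(|y_i-y_m|).
\end{equation}
In particular, if this hypothesis holds for $K=\{i\}$, then
\begin{equation}\label{eq:single}
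 |Q_i(\lambda,y)-\lambda_i|\le\sum_{m\ne i}b(|y_i-y_m|).
\end{equation}
\end{lem}

\begin{proof}
We remove one endpoint at a time. After a change of signs, if necessary, it suffices to treat $K=\{1,\ldots,N-1\}$.

Replace $y_N$ by $t$ and let $t\to-\infty$. The minimum of the support of $k_N$ is $\lambda_N$, so $k_N\to\lambda_N$ in probability. As $\tau^{N-1}\le\lambda|_K$ and $|\tau^{N-1}|=|\lambda|-k_N$, it follows that $\tau^{N-1}\to\lambda|_K$. Hence the mean $\E\,Q_i(\tau^{N-1},y)$ of $k_i$ tends to $Q_i(\lambda|_K,y)$. The derivative of this mean with respect to $t$ is $C_{iN}$, so Theorem~\ref{thm:cov} yields
\[ 0\le Q_i(\lambda|_K,y)-Q_i(\lambda,y)\le\int_{-\infty}^{y_N}\frac{dt}{\sigma(y_i-t)^2}=b(y_i-y_N).\qedhere\]
\end{proof}

\begin{lem}\label{lem:var}
For $i\le n\le N$, we have
\[ \E\big(Q_i(\tau^n,y)-Q_i(\lambda,y)\big)^2\le\sum_{m>n}\sigma(y_i-y_m)^{-2}.\]
\end{lem}

\begin{proof}
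For $j\le n$, put $X_j:=Q_j(\tau^n,y)=\E[k_j\mid\tau^n]$. The left hand side is $\Var X_i$. By Lemma~\ref{lem:fkg}(a),(b), all covariances of the $X_j$ are non-negative, and $\sum_{j\le n}X_j=|\tau^n|$ by \eqref{eq:sumrule}. Therefore
\[ \Var X_i\le\Cov(X_i,|\tau^n|)=\Cov(k_i,|\tau^n|)=\sum_{j\le n}C_{ij}=-\sum_{m>n}C_{im}.\]
The assertion now follows from \eqref{eq:cov}.
\end{proof}

\section{High temperature: product states}\label{sec:high}

We first determine, for arbitrary $a$, the Gibbs states for which the $k_i$ are independent. Then we show that all extreme Gibbs states have this property if $S_2(a)=\infty$.

\subsection{Independent diagonals}

We use the classification for $a=0$ in the following form. See \cite{Pi91,OV96} for the classical case and \cite{Vo76,Ed53,VK82,Bo83,OO98} for the quantum case.

\begin{thm}\label{thm:known}
Let $w$ be a probability measure on $\K$. There is a Gibbs state of $G$ for $a=0$ under which $k$ has law $w^{\otimes I}$ if and only if $w=w_F$ for some $F\in\cF$.
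\end{thm}

\begin{prop}\label{prop:product}
If $F\in\cF$ is finite at all $a_i$, then there is a unique Gibbs state $\omega_F$ under which the $k_i$ are independent with laws $e^{a_it}\,dw_F(t)/F(a_i)$. It satisfies \eqref{eq:prod}, and $F\mapsto\omega_F$ is injective. Every Gibbs state with independent $k_i$ is of this form.
\end{prop}

\begin{proof}
Let $M^0_J$ be the spectral measures of the state provided by Theorem~\ref{thm:known}, so that $\int w_\lambda\,dM^0_J(\lambda)=w_F^{\otimes J}$. Put
\begin{equation}\label{eq:tilt}
 dM_J(\lambda):=\frac{Z_\lambda(a)}{\prod_{i\in J}F(a_i)}\,dM_J^0(\lambda).
\end{equation}
Then $\int P_{\lambda,a}\,dM_J(\lambda)$ is the stated product law. In particular, $M_J$ is a probability measure. By Lemma~\ref{lem:basic}(a), the corresponding Gibbs states of the groups $\U(J)$ are compatible, are uniquely determined, and satisfy \eqref{eq:prod}. The law of $k_o$ is $w_F$, which gives injectivity.

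Conversely, let $\omega$ be a Gibbs state for which the $k_i$ are independent, with laws $P_i$. Put $w:=P_o$ and $dw_i(t):=e^{-a_it}dP_i(t)$. For $i\ne o$, the measure $w_i\otimes w$ is a superposition of measures $w_\lambda$, hence symmetric. So $w_i$ is a multiple of $w$. It follows that the Laplace transform $F$ of $w$ is finite at $a_i$ and that $dP_i(t)=e^{a_it}dw(t)/F(a_i)$.

Now read \eqref{eq:tilt} as a definition of $M_J^0$. Then $\int w_\lambda\,dM^0_J(\lambda)=w^{\otimes J}$. As above, we obtain a Gibbs state for $a=0$ under which $k$ has law $w^{\otimes I}$. Theorem~\ref{thm:known} shows that $F\in\cF$.
\end{proof}

\subsection{Decay of the covariances}

An {\it accumulation point} of $y\in\R^I$ is a real number, each neighborhood of which contains $y_m$ for infinitely many $m$.

\begin{prop}\label{prop:decay}
Let $y\in\R^I$ satisfy $S_2(y)=\infty$, and let $y_i>y_j$. Assume that $y$ either has no accumulation point, or has one different from $y_i$ and $y_j$. Let $(J_n)$ exhaust $I$, and let $\lambda^n\in\Lambda_{J_n}$ be such that the means and variances of $k_i$ and $k_j$ under $P_{\lambda^n,y}$ are bounded. Then $C_{ij}(\lambda^n,y)\to0$.
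\end{prop}

\begin{proof}
We write $L^n_{pq}$ and $u^n_p$ for the objects associated with $(\lambda^n,y)$. By \eqref{eq:cov}, it suffices to show that $L^n_{ij}\to0$. From \eqref{eq:sumrule} and Theorem~\ref{thm:cov} we obtain a constant $A$ with
\begin{equation}\label{eq:budget}
 \sum_{m\in J_n,\ y_m\ne y_p}\frac{1-e^{-L^n_{pm}}}{\sigma(y_p-y_m)^2}\le C_{pp}(\lambda^n,y)\le A\qquad\text{for }p\in\{i,j\}.
\end{equation}
By our assumptions, one of the following three cases occurs. Indeed, an accumulation point outside $[y_j,y_i]$ leads to Case~1 or Case~2, and so does $S_2(y)=\infty$ if there is no accumulation point.

\medskip
\noindent{\bf Case 1:} $\sum_{y_m\le y_j}\sigma(y_i-y_m)^{-2}=\infty$. For $y_m\le y_j$ we have $L^n_{im}\ge L^n_{ij}$ by Lemma~\ref{lem:mono}. So \eqref{eq:budget} gives
\[ (1-e^{-L^n_{ij}})\sum_{m\in J_n,\ y_m\le y_j}\sigma(y_i-y_m)^{-2}\le A,\]
and hence $L^n_{ij}\to0$.

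\medskip
\noindent{\bf Case 2:} $\sum_{y_m\ge y_i}\sigma(y_m-y_j)^{-2}=\infty$. We argue in the same way, using $L^n_{mj}\ge L^n_{ij}$ and \eqref{eq:budget} for $p=j$.

\medskip
\noindent{\bf Case 3:} There is an accumulation point in $(y_j,y_i)$. Choose $y_j<r<s<y_i$ such that $y_m\in[r,s]$ for infinitely many $m$. By \eqref{eq:budget}, there are indices $m_n\in J_n$ with
\[ y_{m_n}\in[r,s],\qquad L^n_{im_n}\to0,\qquad L^n_{m_nj}\to0.\]
Put $v^n:=u^n_{m_n}$. On $[y_j,y_i]$, Lemma~\ref{lem:mono} gives
\begin{equation}\label{eq:chain}
 Q_j(\lambda^n,y)\le u^n_j\le v^n\le u^n_i\le Q_i(\lambda^n,y),
\end{equation}
so these functions are uniformly bounded. It also gives
\begin{equation}\label{eq:two}
 \int_s^{y_i}(u^n_i-v^n)\,dt\to0\qquad\text{and}\qquad\int_{y_j}^r(v^n-u^n_j)\,dt\to0.
\end{equation}

Each of $u^n_j$, $v^n$ and $u^n_i$ is the logarithmic derivative of the Laplace transform of a positive measure on $\R$. We normalize these transforms to have the value $1$ at $y_j$. By \eqref{eq:chain}, they are then uniformly bounded, and bounded away from zero, on $[y_j,y_i]$. So they are uniformly bounded on the vertical strip over this interval.

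By Montel's Theorem, every subsequence has a further subsequence along which $u^n_j$, $v^n$ and $u^n_i$ converge on $(y_j,y_i)$ to real analytic functions $u_j\le v\le u_i$. By \eqref{eq:two}, we have $u_i=v$ on $(s,y_i)$ and $v=u_j$ on $(y_j,r)$. Analyticity implies $u_i=v=u_j$ on all of $(y_j,y_i)$. Now dominated convergence gives $L^n_{ij}=\int_{y_j}^{y_i}(u^n_i-u^n_j)\,dt\to0$ along this subsequence, and hence along the whole sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}{\rm(a)}]
{\bf Step 1:} Let $\omega$ be extreme. By Theorem~\ref{thm:ergodic}(b) there is a sequence with $\omega_{\lambda^n}\to\omega$. Let $K$ be finite, let $V_K$ be as in Lemma~\ref{lem:moments}, and let $i\ne j$ be in $K$.

Every $y\in V_K$ has the same accumulation points as $a$ and satisfies $S_2(y)=\infty$. The means and variances of $k_i$ and $k_j$ under $P_{\lambda^n,y}$ converge. So Proposition~\ref{prop:decay} applies to all $y$ in a dense subset of $V_K$, possibly with $i$ and $j$ interchanged. By continuity,
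\[ \partial_i\partial_j\log Z^\omega=0\qquad\text{on }V_K.\]
Hence $Z^\omega$ is a product of functions of one variable on $V_K$, which means that the $k_i$, $i\in K$, are independent. As $K$ was arbitrary, Proposition~\ref{prop:product} shows that $\omega=\omega_F$ for a unique $F$.

\medskip
\noindent{\bf Step 2:} Conversely, let $F\in\cF$ be finite at all $a_i$. By Step~1 and Theorem~\ref{thm:ergodic}(a), we have $\omega_F=\int\omega_{F'}\,d\pi(F')$ for a probability measure $\pi$. Fix $i\ne o$ and multiply the law of $(k_o,k_i)$ by $e^{-a_ik_i}$. This gives
\[ \frac{w_F\otimes w_F}{F(a_i)}=\int\frac{w_{F'}\otimes w_{F'}}{F'(a_i)}\,d\pi(F').\]
Let $h$ be a bounded Borel function with $\int h\,dw_F=0$. Integrating $h\otimes h$, we see that $\int h\,dw_{F'}=0$ for $\pi$-almost every $F'$. Apply this to $h=1_{(-\infty,r]}-w_F((-\infty,r])$ for all rational $r$. It follows that $w_{F'}=w_F$ almost everywhere, so $\omega_F$ is extreme.
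\end{proof}

\section{Low temperature: limits of orbital states}\label{sec:low}

Throughout this section we assume that $S_2(a)<\infty$. In particular, every bounded interval contains $a_i$ for only finitely many $i$.

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Theorem~\ref{thm:ergodic}(b), every extreme Gibbs state is a limit of orbital states. Conversely, suppose that $\omega_{\lambda^n}\to\omega$.

\medskip
\noindent{\bf Step 1:} Fix a finite set $K_0$, an index $i\in K_0$ and a point $y\in V_{K_0}$ (Lemma~\ref{lem:moments}), and put $q:=\partial_i\log Z^\omega(y)$. For finite $K\supseteq K_0$ let
\[ \eps_K:=\sum_{m\notin K}\sigma(y_i-a_m)^{-2}.\]
This tends to $0$ as $K\uparrow I$.

Let $M^n_K$ be the spectral measure of the restriction of $\omega_{\lambda^n}$ to $\U(K)$. Number $J_n$ so that $K$ comes first, and consider the random pattern with top row $\lambda^n$ and parameter $y$. Since $y=a$ outside $K$, its row $\tau^{|K|}$ has the law
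\[ \frac{Z_{\lambda^n}(a)}{Z_{\lambda^n}(y)}\cdot\frac{Z_\lambda(y)}{Z_\lambda(a)}\,dM^n_K(\lambda).\]
So Lemma~\ref{lem:var} states that
\[ \int\big(Q_i(\lambda,y)-Q_i(\lambda^n,y)\big)^2\,\frac{Z_\lambda(y)}{Z_\lambda(a)}\,dM^n_K(\lambda)\le\eps_K\frac{Z_{\lambda^n}(y)}{Z_{\lambda^n}(a)}.\]
The integrands are non-negative and continuous, and they converge locally uniformly by Lemma~\ref{lem:moments}. As $M^n_K\to M_K$ weakly, we obtain
\begin{equation}\label{eq:conc}
 \int\big(Q_i(\lambda,y)-q\big)^2\,\frac{Z_\lambda(y)}{Z_\lambda(a)}\,dM_K(\lambda)\le\eps_KZ^\omega(y).
\end{equation}

\noindent{\bf Step 2:} Suppose that $\omega=\frac12(\omega'+\omega'')$ with Gibbs states $\omega'$ and $\omega''$. The spectral measures of $\omega'$ satisfy $M'_K\le2M_K$. In particular, $Z^{\omega'}$ is finite, hence smooth, on $V_{K_0}$. By \eqref{eq:laplace}, \eqref{eq:conc} and the Cauchy--Schwarz inequality,
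\begin{align*}
 |\partial_iZ^{\omega'}(y)-qZ^{\omega'}(y)|
 &=\Big|\int\big(Q_i(\lambda,y)-q\big)\frac{Z_\lambda(y)}{Z_\lambda(a)}\,dM'_K(\lambda)\Big|\\
 &\le2\sqrt{\eps_K}\,Z^\omega(y).
\end{align*}
Letting $K\uparrow I$, we see that $\log Z^{\omega'}$ and $\log Z^\omega$ have the same gradient on $V_{K_0}$. Both vanish at $a$, so they agree there. As $K_0$ was arbitrary, $P^{\omega'}=P^\omega$, and therefore $\omega'=\omega$. This proves that $\omega$ is extreme.

\medskip
\noindent{\bf Step 3:} By Lemma~\ref{lem:moments}, each $C_{ij}(\lambda^n,a)$ converges to the covariance of $k_i$ and $k_j$ under $\omega$. For fixed $i$ and all but finitely many $j$, it is bounded in absolute value by $\sigma(a_i-a_j)^{-2}$, and these bounds are summable. So the second identity in \eqref{eq:sumrule} passes to the limit.

If $\omega=\omega_F$, this identity gives $\Var(k_o)=0$. Then $F(y)=e^{\gamma y}$ for some $\gamma\in\K$. By \eqref{eq:prod}, $\omega_F$ is the point mass at the scalar matrix $\gamma$, resp., the function $\det^\gamma$.
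\end{proof}

\subsection{Spectra and highest weights}

We now assume that $S_1(a)<\infty$. We identify $I$ with $\N$, $-\N$ or $\Z$ so that $a$ is non-increasing, and we fix an exhaustion of $I$ by finite intervals $J_n$. Note that $\sum_{|a_m|>R}b(|a_m|-R)<\infty$ for every $R\ge0$.

\begin{prop}\label{prop:limit}
For every non-increasing $\nu\in\K^I$ there is a Gibbs state $\omega_\nu$ such that $\omega_{\lambda^n}\to\omega_\nu$ whenever the sequences $\lambda^n\in\Lambda_{J_n}$ converge pointwise to $\nu$. It does not depend on the exhaustion. The function $Z^{\omega_\nu}$ is finite at all finite modifications of $a$, and it determines $\nu$.
\end{prop}

\begin{proof}
{\bf Step 1:} Fix a finite set $K$ and $R\ge\max_{i\in K}|a_i|$. Consider those $y$ with $y=a$ outside $K$ and $|y_i|\le R$ on $K$. Let $J\supseteq K$ be a finite interval which is so large that $a_m>R$ to the left of $J$ and $a_m<-R$ to the right of $J$. Put
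\[ \delta_J:=\sum_{m\notin J}b(|a_m|-R),\]
so that $\delta_J\to0$ as $J\uparrow I$.

For an interval $J'\supseteq J$, a tuple $\lambda\in\Lambda_{J'}$ and $i\in K$, formula \eqref{eq:delete} gives $|Q_i(\lambda,y)-Q_i(\lambda|_J,y)|\le\delta_J$. Integrating along the segment from $a$ to $y$, we find
\[ \Big|\log\frac{Z_\lambda(y)}{Z_\lambda(a)}-\log\frac{Z_{\lambda|_J}(y)}{Z_{\lambda|_J}(a)}\Big|\le2R|K|\,\delta_J.\]
This bound is independent of $J'$ and $\lambda$, and the second term is continuous in $\lambda|_J$. So, if $\lambda^n\to\nu$ pointwise, then $\log(Z_{\lambda^n}(y)/Z_{\lambda^n}(a))$ is a Cauchy sequence whose limit depends only on $\nu$ and $y$.

By Lemma~\ref{lem:basic}(b), the restrictions of $\omega_{\lambda^n}$ to $\U(K)$ converge to a Gibbs state. These limits are compatible and define $\omega_\nu$. The same lemma shows that
\begin{equation}\label{eq:Qlim}
 Q_j(\lambda^n,y)\to\partial_j\log Z^{\omega_\nu}(y)
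\end{equation}
for every finite modification $y$ of $a$.

\medskip
\noindent{\bf Step 2:} Fix $j\in I$. For $R\ge1$ define $y^R\in\R^I$ by
\[ y^R_m:=\max(a_m,R)\ \ (m<j),\qquad y^R_j:=0,\qquad y^R_m:=\min(a_m,-R)\ \ (m>j).\]
This is a finite modification of $a$. By \eqref{eq:single} and \eqref{eq:Qlim},
\[ |\partial_j\log Z^{\omega_\nu}(y^R)-\nu_j|\le\sum_{m\ne j}b(|y^R_m|).\]
The right hand side is finite for $R=1$, and each term decreases to $0$ as $R\to\infty$. Hence $\nu_j=\lim_{R\to\infty}\partial_j\log Z^{\omega_\nu}(y^R)$.
\end{proof}

\begin{lem}\label{lem:bounded}
If $\lambda^n\in\Lambda_{J_n}$ and $\omega_{\lambda^n}\to\omega$, then $\lambda^n$ converges pointwise to a non-increasing $\nu\in\K^I$, and $\omega=\omega_\nu$.
\end{lem}

\begin{proof}
Fix $j\in I$ and consider the finite interval $K:=\{m:a_m=a_j\}$. Choose $y\in V_K$ which is non-increasing on $I$ and strictly decreasing on $K$, and so close to $a$ that $y_m\ne y_j$ for all $m\ne j$. By \eqref{eq:single},
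\[ |Q_j(\lambda^n,y)-\lambda^n_j|\le\sum_{m\ne j}b(|y_j-y_m|)<\infty.\]
Since $Q_j(\lambda^n,y)$ converges by Lemma~\ref{lem:moments}, the sequence $(\lambda^n_j)_n$ is bounded.

So every subsequence of $(\lambda^n)$ has a pointwise convergent subsequence. By Proposition~\ref{prop:limit}, its limit $\nu$ satisfies $\omega_\nu=\omega$, and this equation determines~$\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}{\rm(b)}]
Proposition~\ref{prop:limit} gives the existence of $\omega_\nu$ and the injectivity of $\nu\mapsto\omega_\nu$. Each $\omega_\nu$ is extreme by Theorem~\ref{thm:rigid}. Conversely, every extreme Gibbs state is of this form by Theorem~\ref{thm:ergodic}(b) and Lemma~\ref{lem:bounded}.
\end{proof}

\begin{rem}\label{rem:spectrum}
Theorem~\ref{thm:ergodic}(b) and Lemma~\ref{lem:bounded} also show that the spectral chain of $\omega_\nu$ converges pointwise to $\nu$ almost surely.

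In the classical case, suppose that $\nu$ has values in a compact interval. Then the spectra of all corners of $H$ lie in this interval almost surely, because this holds for the approximating orbital states. So $H$ is a bounded operator. If, for example, $I=\N$ and $\nu$ decreases to $0$, then the min-max principle shows that $H$ is almost surely a positive compact operator whose non-zero eigenvalues are the non-zero $\nu_j$.
\end{rem}

\section{Gibbs ensembles on bounded operators}\label{sec:dom}

In this section we are in the classical case. The additional ingredient is an equipartition identity for the off-diagonal entries.

\begin{lem}\label{lem:equi}
If a Gibbs ensemble is concentrated on $\{\|H\|\le R\}$, then
\[ \E k_i-\E k_j=(a_i-a_j)\,\E|H_{ij}|^2\qquad\text{for }i\ne j.\]
\end{lem}

\begin{proof}
Let $X$ and $Y$ be matrices with finitely many non-zero entries, and let $X$ be skew-hermitian. Integrate $\tr(YH)$ against both sides of \eqref{eq:gibbs} with $g=e^{tX}$, and differentiate at $t=0$. This gives
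\[ \E\tr([Y,X]H)=\E\big(\tr(YH)\tr([X,a]H)\big).\]
By complex linearity, this holds for all $X$. Now insert the matrix units $X=E_{ij}$ and $Y=E_{ji}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
If $S_1(a)<\infty$, choose a bounded non-constant non-increasing sequence $\nu$. By Remark~\ref{rem:spectrum}, $\omega_\nu$ is concentrated on bounded non-scalar operators.

Now let $S_1(a)=\infty$. The sets $\{\|H\|\le R\}$ are $G$-invariant, and conditioning on an invariant set preserves \eqref{eq:gibbs}. So it suffices to show that a Gibbs ensemble $\mu$ concentrated on $\{\|H\|\le R\}$ is concentrated on scalar matrices.

Suppose first that $a$ has an accumulation point. Then $S_2(a)=\infty$. By Theorem~\ref{thm:class}(a), $\mu$ is a mixture of states $\omega_F$ for which $w_F$ has bounded support. This excludes Gaussian and exponential summands, so $F(y)=e^{\gamma_1y}$, and $\omega_F$ is the point mass at a scalar matrix.

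Otherwise, after changing the signs of $a$ and $H$ if necessary, we may assume that $\sum_{a_m\le-1}|a_m|^{-1}=\infty$. Choose $i$ and $j$ with $a_i>a_j$. By Lemma~\ref{lem:equi}, we have $\E k_m\le\E k_j$ whenever $a_m\le a_j$. Using that lemma again, we get
\[ R^2\ge\sum_{a_m\le a_j}\E|H_{im}|^2\ge(\E k_i-\E k_j)\sum_{a_m\le a_j}\frac1{a_i-a_m}.\]
The last series diverges. Hence $\E k_i=\E k_j$, and so $H_{ij}=0$ almost surely. As $\mu$ is quasi-invariant, it follows that almost surely $(gHg^{-1})_{ij}=0$ for all $g$ in a countable subgroup of $G$ whose intersection with each $\U(J)$ is dense. Therefore $H$ is almost surely scalar.
\end{proof}

\section{Perspectives}\label{sec:persp}

We close with some questions which we have not settled.

\subsection{Renormalized orbits}

In the classical window $S_2(a)<\infty=S_1(a)$, the only extreme product states are the scalar matrices, and no other extreme ensemble lives on bounded operators. The following example indicates what replaces the spectrum there.

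\begin{ex}
Let $I=\N$ and $a\le0$, with $S_2(a)<\infty=S_1(a)$. For $F(y)=(1-y)^{-1}$, the state $\omega_F$ is the law of the rank one matrix $H=\xi\xi^*$, where the $\xi_i$ are independent complex Gaussian variables with $\E|\xi_i|^2=(1-a_i)^{-1}$. The eigenvalue $\sum_i|\xi_i|^2$ is almost surely infinite. But
\[ c(H):=\lim_{n\to\infty}\sum_{i\le n}\Big(H_{ii}-\frac1{1-a_i}\Big)\]
exists almost surely, since the variances are summable. It is a non-constant $G$-invariant function. Conditioning on it yields Gibbs ensembles labeled by a renormalized eigenvalue.
\end{ex}

It would be interesting to parametrize all extreme ensembles in this window by renormalized spectra, together with suitable further invariants. The window includes the case where $-a$ is the spectrum of the Laplacian of a closed manifold of dimension $2$ or $3$.

\subsection{Factor types}

Extreme KMS states generate factors. Theorem~\ref{thm:class} reduces the determination of their types to the two explicit families $\omega_F$ and $\omega_\nu$. The results in \cite{SV78,Bo88} concern the simplest members of the first family.

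\subsection{Other direct limits}

Our proof uses a determinantal formula for the partition function, a lattice model for the branching rule, and the classification at infinite temperature. Similar tools exist for the orthogonal and symplectic series. A further natural class consists of the direct limits of hermitian Lie groups. For these, the cones of \cite{Ne26,Si23} restrict the temperature already on each finite block.

\begin{thebibliography}{MOA11}

\bibitem[AD78]{AD78} Ahlswede, R., and D.~E.~Daykin, {\it An inequality for the weights of two families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete {\bf 43} (1978), 183--185.

\bibitem[Ba01]{Ba01} Baryshnikov, Yu., {\it GUEs and queues}, Probab. Theory Related Fields {\bf 119} (2001), 256--274.

\bibitem[Bo83]{Bo83} Boyer, R.~P., {\it Infinite traces of AF-algebras and characters of $\U(\infty)$}, J. Operator Theory {\bf 9} (1983), 205--236.

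\bibitem[Bo88]{Bo88} Boyer, R.~P., {\it Representation theory of $\U_1(H)$ in the symmetric tensors}, J. Funct. Anal. {\bf 78} (1988), 13--23.

\bibitem[CG20]{CG20} Cuenca, C., and V.~Gorin, {\it $q$-deformed character theory for infinite-dimensional symplectic and orthogonal groups}, Selecta Math. {\bf 26} (2020), Paper No.~40.

\bibitem[Dy78]{Dy78} Dynkin, E.~B., {\it Sufficient statistics and extreme points}, Ann. Probab. {\bf 6} (1978), 705--730.

\bibitem[Ed53]{Ed53} Edrei, A., {\it On the generating function of a doubly infinite, totally positive sequence}, Trans. Amer. Math. Soc. {\bf 74} (1953), 367--383.

\bibitem[Go12]{Go12} Gorin, V., {\it The $q$-Gelfand--Tsetlin graph, Gibbs measures and $q$-Toeplitz matrices}, Adv. Math. {\bf 229} (2012), 201--266.

\bibitem[KR80]{KR80} Karlin, S., and Y.~Rinott, {\it Classes of orderings of measures and related correlation inequalities I}, J. Multivariate Anal. {\bf 10} (1980), 467--498.

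\bibitem[KT21]{KT21} Khare, A., and T.~Tao, {\it On the sign patterns of entrywise positivity preservers in fixed dimension}, Amer. J. Math. {\bf 143} (2021), 1863--1929.

\bibitem[LPP07]{LPP07} Lam, T., A.~Postnikov, and P.~Pylyavskyy, {\it Schur positivity and Schur log-concavity}, Amer. J. Math. {\bf 129} (2007), 1611--1622.

\bibitem[MOA11]{MOA11} Marshall, A.~W., I.~Olkin, and B.~C.~Arnold, ``Inequalities: Theory of Majorization and Its Applications,'' 2nd ed., Springer, 2011.

\bibitem[Ne26]{Ne26} Neeb, K.-H., {\it A classification of coadjoint orbits carrying Gibbs ensembles}, arXiv:2601.04934.

\bibitem[OO98]{OO98} Okounkov, A., and G.~Olshanski, {\it Asymptotics of Jack polynomials as the number of variables goes to infinity}, Int. Math. Res. Not. (1998), 641--682.

\bibitem[OV96]{OV96} Olshanski, G., and A.~Vershik, {\it Ergodic unitarily invariant measures on the space of infinite Hermitian matrices}, Amer. Math. Soc. Transl. Ser.~2, {\bf 175} (1996), 137--175.

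\bibitem[PT20]{PT20} Petrov, L., and M.~Tikhonov, {\it Parameter symmetry in perturbed GUE corners process and reflected drifted Brownian motions}, J. Stat. Phys. {\bf 181} (2020), 1996--2010.

\bibitem[Pi91]{Pi91} Pickrell, D., {\it Mackey analysis of infinite classical motion groups}, Pacific J. Math. {\bf 150} (1991), 139--166.

\bibitem[Sa19]{Sa19} Sato, R., {\it Quantized Vershik--Kerov theory and quantized central measures on branching graphs}, J. Funct. Anal. {\bf 277} (2019), 2522--2557.

\bibitem[Sch51]{Sch51} Schoenberg, I.~J., {\it On P\'olya frequency functions I}, J. Analyse Math. {\bf 1} (1951), 331--374.

\bibitem[Si23]{Si23} Simon, T., {\it Factorial type I KMS states of Lie groups}, arXiv:2301.03444.

\bibitem[So97]{So97} Souriau, J.-M., ``Structure of Dynamical Systems,'' Progress in Math. {\bf 149}, Birkh\"auser, 1997.

\bibitem[SV78]{SV78} Str\u atil\u a, \c S., and D.~Voiculescu, {\it On a class of KMS states for the unitary group $\U(\infty)$}, Math. Ann. {\bf 235} (1978), 87--110.

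\bibitem[VK82]{VK82} Vershik, A.~M., and S.~V.~Kerov, {\it Characters and factor representations of the infinite unitary group}, Soviet Math. Dokl. {\bf 26} (1982), 570--574.

\bibitem[Vo76]{Vo76} Voiculescu, D., {\it Repr\'esentations factorielles de type II$_1$ de $\U(\infty)$}, J. Math. Pures Appl. {\bf 55} (1976), 1--20.

\bibitem[Wi85]{Wi85} Winkler, G., ``Choquet Order and Simplices,'' Lecture Notes in Math. {\bf 1145}, Springer, 1985.

\end{thebibliography}
\end{document}
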